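\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\res}{\mathord{\upharpoonright}}

\title[The Lopez-Escobar theorem for continuous domains]{A short proof of the Lopez-Escobar theorem for continuous domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bazhenov, Fokina, Rossegger, Soskova, and Vatev: the invariant sets of countable structures that are effectively $\Pi^0_\alpha$ in the Scott topology are exactly those axiomatized by a computable $\Pi^p_\alpha$ sentence. We read a Borel code as a quantifier-free expression in infinitely many variables, rewrite its negations, and quantify the variables existentially. One enumeration of a given structure makes all of these steps preserve truth. The proof needs neither a forcing relation nor Vaught transforms. It is uniform in indices, works within any invariant class, and yields the boldface theorem and the pullback theorem for positive computable embeddings.
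\end{abstract}

\maketitle

\section{Introduction}

A property of countable structures can be described through presentations, by saying which diagrams have it, or through logic, by writing down a sentence. For properties that respect isomorphism the two kinds of description tend to be equally powerful. Lopez-Escobar~\cite{LE65} proved this for Borel sets and sentences of $L_{\omega_1\omega}$. Vaught~\cite{Vau74} matched the levels of the two hierarchies, and Vanden Boom~\cite{VB07} made the correspondence effective.

If only positive information about a structure can be observed, the appropriate topology is the Scott topology, and the appropriate Borel hierarchy is that of Selivanov~\cite{Sel06}. Bazhenov, Fokina, Rossegger, Soskova, and Vatev~\cite{BFRSV} showed that an invariant set is effectively $\Pi^0_\alpha$ in this hierarchy precisely when a computable sentence of the positive class $\Pi^p_\alpha$ axiomatizes it. They deduced a pullback theorem for embeddings given by enumeration operators.

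Two closely related methods are in use for such level-by-level results. The first is forcing, as in~\cite{VB07,Mon}. The proof in~\cite{BFRSV}, which also draws on Soskov~\cite{Sos04}, is of this kind. It defines a forcing relation by recursion and proves extension, consistency, density, the existence of generics, and a truth lemma. A second recursion produces formulas, which are then shown to define the forcing relation and to have the right complexity.

The second method is Vaught's; see~\cite[Section~16]{Kec95}, and~\cite{ADI26} for a recent use. It starts from the Baire category theorem and the Baire property of Borel sets. From these one derives rules for the category quantifiers, and then proves by a further induction that the Vaught transforms of a Borel set are definable. Chen uses this method for positive formulas in~\cite[Section~7]{Che17} and in~\cite[Theorem~10.2 and Example~10.4]{Che23}, obtaining boldface counterparts of the theorem of~\cite{BFRSV}. Both methods introduce a semantic relation between finite tuples and Borel sets, establish its laws, and show that formulas express it.

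In this article we prove the effective theorem (Theorems~\ref{thm:within} and~\ref{thm:main}) without such a relation. The obstacle to quantifying out the variables of a Borel code is that a negated subcode may involve infinitely many of them. We replace each negation, from the inside out, by the statement that some finite part of the assignment already excludes the negated expression. What remains is a disjunction of ordinary formulas, and an existential quantifier passes through a disjunction. A finite extension argument (Lemma~\ref{lem:enum}) gives an enumeration at which each replacement is an equivalence. Correctness is then substitution of equivalents at this one enumeration.

The ingredients are classical. Lemma~\ref{lem:enum} is the usual construction of a generic sequence, that is, a direct proof of an instance of the Baire category theorem. Passing from the complement of an open set to its exterior is the textbook proof that Borel sets have the Baire property~\cite[Section~8]{Kec95}, and it is also Cohen's clause for negation. Quantifying over injective tuples is the base case of Vaught's argument. Our contribution is the observation that the recursion proving the Baire property, when carried out on formulas, already proves the whole theorem, including the bounds on complexity. The further layer of transforms or forcing can be dropped.

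\section{Preliminaries}

We recall the setting of~\cite{BFRSV}. Throughout, $\tau$ is a countable relational vocabulary with symbols $=$ and $\neq$, which have their usual meaning. In effective statements $\tau$ is computable. The variables are $x_0,x_1,\dots$, and a \emph{basic formula} is a finite conjunction of atomic formulas. In particular, $x_i\neq x_j$ is basic.

\subsection{Scott topology}

We write $\Mod(\tau)$ for the set of $\tau$-structures on $\omega$, and $\Mod(\varphi)$ for the set of those satisfying a sentence $\varphi$. Order $\Mod(\tau)$ by inclusion of relations. The Scott topology of this order has as a basis the sets
\[
\{\A:\A\models\delta[x_j\mapsto j]\},\qquad \delta\text{ basic}.
\]
A subset of $\Mod(\tau)$ is \emph{invariant} if it is closed under isomorphism. An \emph{enumeration} is a bijection $g\colon\omega\to\omega$. The copy $g^{-1}(\A)$ of $\A$ satisfies $R(j_1,\dots,j_r)$ exactly when $\A$ satisfies $R(g(j_1),\dots,g(j_r))$.

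\subsection{Positive infinitary formulas}\label{sec:formulas}

A \emph{formula} always has finitely many free variables. The $\Sigma^p_\alpha$ formulas are those of the form
\[
\bigvee_{i\in I}\exists\bar y_i\,\delta_i\quad(\alpha=1),
\qquad\qquad
\bigvee_{i\in I}\exists\bar y_i\,(\varphi_i\wedge\neg\psi_i)\quad(\alpha\geq2),
\]
where $I$ is countable, $\delta_i$ is basic, and $\varphi_i,\psi_i$ are $\Sigma^p_{\beta_i}$ with $1\leq\beta_i<\alpha$. The $\Pi^p_\alpha$ formulas are their negations. (In~\cite{BFRSV} the negations are pushed inward, which only changes the notation.)

Requiring all the disjunctions to be c.e.\ gives the computable classes $\Sigma^{pc}_\alpha$ and $\Pi^{pc}_\alpha$. As in~\cite{AK00}, an index for a formula records a notation in Kleene's $\mathcal O$ for its level, a finite list containing its free variables, and a c.e.\ index for its disjuncts. Subformulas carry $<_{\mathcal O}$-smaller notations.

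It is convenient to allow several negations in a disjunct. An \emph{$\alpha$-clause} is a formula
\[
\delta\wedge\neg\psi_1\wedge\dots\wedge\neg\psi_k\qquad(k\geq0),
\]
where $\delta$ is basic and each $\psi_j$ is $\Sigma^p_{\beta_j}$ with $1\leq\beta_j<\alpha$. Any formula $\bigvee_i\exists\bar y_i\,\theta_i$ in which the $\theta_i$ are $\alpha$-clauses can be put effectively into $\Sigma^p_\alpha$ form. For $\alpha=1$ it has this form already. For $\alpha\geq 2$, write each clause as $\delta\wedge\neg(\psi_1\vee\dots\vee\psi_k)$. Raise $\delta$ and the $\psi_j$ to the level $\max(1,\beta_1,\dots,\beta_k)$, using $\psi\equiv\psi\wedge\neg\bigvee\emptyset$ where necessary, and merge the $\psi_j$ into one disjunction. We make this conversion tacitly.

\subsection{Borel codes and the effective hierarchy}

Borel codes have the same grammar, but with no quantifiers and no bound on the number of variables. Thus a \emph{code of level $\alpha$} is an expression
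\[
\bigvee_{i\in I}\delta_i\quad(\alpha=1),
\qquad\qquad
\bigvee_{i\in I}(\eta_i\wedge\neg\zeta_i)\quad(\alpha\geq2),
\]
where $I$ is countable, $\delta_i$ is basic, and $\eta_i,\zeta_i$ are codes of level $\beta_i$ with $1\leq\beta_i<\alpha$. A code has countably many subcodes, among which we count the code itself.

For a code or formula $\xi$, we write $\A\models\xi[g]$ if $\xi$ holds in $\A$ under the assignment $x_j\mapsto g(j)$. The set coded by $\xi$ is $B_\xi=\{\A:\A\models\xi[\id]\}$. For every enumeration $g$,
\begin{equation}\label{eq:copy}
g^{-1}(\A)\in B_\xi\iff\A\models\xi[g],
\end{equation}
because the two sides give the same truth value to each atomic formula.

The two forms of code correspond to open sets and to countable unions of differences. Hence the sets with a code of level $\alpha$ are, by definition, Selivanov's $\boldsymbol\Sigma^0_\alpha$ sets. Those with a computable code of level $\alpha$, meaning one whose disjunctions are c.e.\ as above, are the $\Sigma^0_\alpha$ sets. Their complements form the classes $\boldsymbol\Pi^0_\alpha$ and $\Pi^0_\alpha$, and an index for such a set is an index for the code. This is the effective hierarchy of~\cite{BFRSV}, whose codes write $D(\mathbf n)$ where ours write the $n$th atomic formula.

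\section{The Lopez-Escobar theorem in the Scott topology}

Let $W$ be a countable set of formulas. The expression $\bigvee W$ may have infinitely many free variables. Still, we can quantify out all but the first $n$ of them, one disjunct at a time.

\begin{definition}\label{def:E}
For $n\in\omega$, let
\[
E_n(W)=\bigvee_{\theta\in W}\exists x_n\cdots\exists x_{m-1}
\Bigl(\bigwedge_{i<j<m}x_i\neq x_j\ \wedge\ \theta\Bigr),
\]
where $m=m(\theta,n)\geq n$ is least such that the listed free variables of $\theta$ are among $x_0,\dots,x_{m-1}$.
\end{definition}

This is a formula in $x_0,\dots,x_{n-1}$, so $E_0(W)$ is a sentence. Every finite injective sequence extends to an enumeration. Therefore, for every enumeration $g$,
\begin{equation}\label{eq:E}
\A\models E_n(W)[g]\iff \A\models\bigvee W[h]\text{ for some enumeration }h\supseteq g\res n.
\end{equation}

\begin{lemma}[Enumeration]\label{lem:enum}
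Let $\A\in\Mod(\tau)$ and let $W_0,W_1,\dots$ be countable sets of formulas. There is an enumeration $g$ under which the following hold in $\A$:
\begin{enumerate}
\item[(a)] $\bigvee W_0\leftrightarrow E_0(W_0)$;
\item[(b)] $\neg\bigvee W_k\leftrightarrow\bigvee_{n}\neg E_n(W_k)$, for every $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build finite injective sequences $\emptyset=p_0\subset p_1\subset\cdots$. If some enumeration $h\supseteq p_k$ satisfies some $\theta\in W_k$ in $\A$, let $q\supseteq p_k$ be a finite initial segment of $h$ that assigns all the free variables of $\theta$. Otherwise let $q=p_k$. Obtain $p_{k+1}$ by appending to $q$ the least number not in its range. Then $g=\bigcup_kp_k$ is an enumeration. Under $g$ we have, for all $k$ and $n$,
\[
E_{|p_k|}(W_k)\ \Longrightarrow\ \bigvee W_k\ \Longrightarrow\ E_n(W_k).
\]
The first implication holds by~\eqref{eq:E} and the choice of $q$, and the second by~\eqref{eq:E} with $h=g$. Together they give (b) and, since $|p_0|=0$, also (a).
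\end{proof}

We now apply (b) as a rewriting rule to each negation in a code, and distribute conjunctions over disjunctions.

\begin{definition}\label{def:circ}
For a code $\xi$, define a countable set of formulas $\xi^\circ$ by recursion:
\begin{align*}
\Bigl(\bigvee_{i\in I}\delta_i\Bigr)^{\circ}&=\{\delta_i: i\in I\},\\
\Bigl(\bigvee_{i\in I}(\eta_i\wedge\neg\zeta_i)\Bigr)^{\circ}
&=\{\theta\wedge\neg E_n(\zeta_i^\circ): i\in I,\ \theta\in\eta_i^\circ,\ n\in\omega\}.
\end{align*}
\end{definition}

\begin{lemma}[Complexity]\label{lem:complexity}
If $\xi$ has level $\alpha$, then $\xi^\circ$ is a set of $\alpha$-clauses and each $E_n(\xi^\circ)$ is $\Sigma^p_\alpha$. If $\xi$ is computable, then $E_n(\xi^\circ)$ is $\Sigma^{pc}_\alpha$, uniformly in $n$ and an index for $\xi$.
\end{lemma}

\begin{proof}
Adding conjuncts $x_i\neq x_j$ to an $\alpha$-clause gives an $\alpha$-clause. So the claim about $\xi^\circ$ implies the one about $E_n(\xi^\circ)$, by Section~\ref{sec:formulas}. At level $1$ the members of $\xi^\circ$ are basic. At level $\alpha\geq2$, by induction, each $\theta\in\eta_i^\circ$ is a $\beta_i$-clause and $E_n(\zeta_i^\circ)$ is $\Sigma^p_{\beta_i}$. Hence $\theta\wedge\neg E_n(\zeta_i^\circ)$ is an $\alpha$-clause.

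For computable $\xi$, Definitions~\ref{def:E} and~\ref{def:circ} explicitly enumerate $\xi^\circ$ from c.e.\ indices for $I$ and for the sets $\eta_i^\circ$ and $\zeta_i^\circ$. Effective transfinite recursion on the notation for the level therefore computes a c.e.\ index for $\xi^\circ$, and from it an index for $E_n(\xi^\circ)$.
\end{proof}

\begin{theorem}[\cite{BFRSV}]\label{thm:within}
Let $\alpha\geq1$ be a computable ordinal. From an index for a $\Sigma^0_\alpha$ set $B\subseteq\Mod(\tau)$ one can compute an index for a $\Sigma^{pc}_\alpha$ sentence $\varphi$ such that
\[
B\cap\K=\Mod(\varphi)\cap\K
\]
whenever $\K\subseteq\Mod(\tau)$ and $B\cap\K$ are invariant. The same holds for $\Pi^0_\alpha$ sets and $\Pi^{pc}_\alpha$ sentences.
\end{theorem}

\begin{proof}
Let $\xi$ be the given code for $B$ and put $\varphi=E_0(\xi^\circ)$. Lemma~\ref{lem:complexity} provides a $\Sigma^{pc}_\alpha$ index for $\varphi$.

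Fix $\A\in\K$. List the sets $\chi^\circ$, for $\chi$ a subcode of $\xi$, with $\xi^\circ$ first and repetitions allowed. Let $g$ be given by Lemma~\ref{lem:enum}. We claim that in $\A$, under $g$, every subcode $\chi$ has the same truth value as $\bigvee\chi^\circ$. At level $1$ they have the same disjuncts. At higher levels, the induction hypothesis and then (b) give
\[
\eta_i\wedge\neg\zeta_i
\iff\bigvee\eta_i^\circ\wedge\neg\bigvee\zeta_i^\circ
\iff\bigvee_{\theta\in\eta_i^\circ}\ \bigvee_{n}\bigl(\theta\wedge\neg E_n(\zeta_i^\circ)\bigr),
\]
and the claim follows by taking the disjunction over $i$. Using in turn invariance, \eqref{eq:copy}, the claim, and (a), we get
\[
\A\in B\iff g^{-1}(\A)\in B\iff\A\models\xi[g]
\iff\A\models\bigvee\xi^\circ[g]\iff\A\models\varphi.
\]

If $B$ is $\Pi^0_\alpha$, apply this to its complement, noting that $\K\setminus B$ is invariant, and negate the resulting sentence.
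\end{proof}

\begin{theorem}[\cite{BFRSV}]\label{thm:main}
For every computable ordinal $\alpha\geq1$, the invariant $\Pi^0_\alpha$ subsets of $\Mod(\tau)$ are exactly the sets $\Mod(\varphi)$ with $\varphi$ a $\Pi^{pc}_\alpha$ sentence. The same holds for $\Sigma^0_\alpha$ and $\Sigma^{pc}_\alpha$. Both directions are uniform in indices.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:within} with $\K=\Mod(\tau)$ turns invariant sets into sentences. Conversely, let $\varphi$ be a $\Sigma^{pc}_\alpha$ sentence. Clearly $\Mod(\varphi)$ is invariant. Working from the outside in, replace each block $\exists\bar y$ by the disjunction over all assignments of natural numbers to $\bar y$, and merge this with the disjunction in front of the block. On reaching a basic formula, write $x_j$ for each variable that has been assigned $j$. This effective recursion produces a computable code of level $\alpha$. Under $\id$ the variable $x_j$ denotes $j$, so the set it codes is $\Mod(\varphi)$. Taking complements handles $\Pi^{pc}_\alpha$ sentences.
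\end{proof}

\begin{corollary}
For $1\leq\alpha<\omega_1$, the invariant $\boldsymbol\Pi^0_\alpha$ subsets of $\Mod(\tau)$ are exactly those axiomatized by a $\Pi^p_\alpha$ sentence, and likewise for $\boldsymbol\Sigma^0_\alpha$ and $\Sigma^p_\alpha$.
\end{corollary}

\begin{proof}
Both translations apply to arbitrary codes and sentences. Computability was used only to obtain indices.
\end{proof}

To relate the proof to Vaught's, note that the enumerations satisfying $\bigvee W_k$ in $\A$ form an open set, and that (b) says that $g$ is not on its boundary. So (b) holds for comeager many $g$. It follows that $E_0(\xi^\circ)$ holds in $\A$ exactly when $g^{-1}(\A)\in B_\xi$ for nonmeager many $g$. Our sentence thus defines the Vaught transform of $B_\xi$, although the proof never needs to identify it.

\section{The pullback theorem}

For completeness we derive the pullback theorem of~\cite{BFRSV}, following the deduction given there. The positive diagram of $\A$ is the set of atomic formulas true in $\A$ under $\id$. Let $\K\subseteq\Mod(\tau)$ be invariant, and let $\Gamma$ be an enumeration operator taking the positive diagram of each $\A\in\K$ to that of a structure $\Gamma(\A)\in\Mod(\tau')$. Assume that isomorphic members of $\K$ have isomorphic images, as they do under a positive computable embedding.

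\begin{theorem}[\cite{BFRSV}]
From a $\Sigma^{pc}_\alpha$ $\tau'$-sentence $\varphi'$ one can compute a $\Sigma^{pc}_\alpha$ $\tau$-sentence $\varphi$ such that $\A\models\varphi\iff\Gamma(\A)\models\varphi'$ for all $\A\in\K$. The same holds for $\Pi^{pc}_\alpha$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} gives a computable code of level $\alpha$ for $\Mod(\varphi')$. For a basic $\tau'$-formula $\delta$, let $P_\delta$ be the set of basic $\tau$-formulas $\varepsilon$ such that $\Gamma$, applied to the set of conjuncts of $\varepsilon$, outputs every conjunct of $\delta$. These sets are uniformly c.e. Replace each subcode $\bigvee_i\delta_i$ of level $1$ by $\bigvee\bigcup_iP_{\delta_i}$. The result is a computable code $\xi$ of level $\alpha$. Since $\Gamma$ is monotone and each output depends on finitely many inputs, a structure $\A\in\K$ lies in $B_\xi$ exactly when $\Gamma(\A)\models\varphi'$. Hence $B_\xi\cap\K$ is invariant, and Theorem~\ref{thm:within} supplies $\varphi$. Negation gives the $\Pi^{pc}_\alpha$ case.
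\end{proof}

\end{document}
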